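\documentclass{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bF{{\mathbb F}}
\def\bL{{\mathbb L}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\sfS{{\mathsf S}}
\def\sfT{{\mathsf T}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
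\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\length}{length}

\title[Higher direct images of $p$-divisible groups]{Higher Direct Images of $p$-Divisible Groups on Proper Schemes and in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $p$-divisible group on a proper scheme $f:X\to\Spec k$ in characteristic $p$. With no further assumption on $X$ or on the field $k$, we prove that $R^if_*G$ is isogenous to a $p$-divisible group whose $F$-isocrystal is the slope-$[0,1]$ part of rigid cohomology. For a smooth proper family over a smooth curve, we give a necessary and sufficient condition for $R^if_*G$ to be isogenous to a $p$-divisible group. It involves the slopes in degrees $i$ and $i-1$. The same criterion holds over any variety after an alteration. It fails over a regular base of dimension two if no base change is allowed.
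\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The formal groups of Artin and Mazur \cite{AM} account for the slopes less than $1$ in the crystalline cohomology of a smooth proper variety. Their enlarged formal Brauer group also has an \'etale part, coming from the flat cohomology of $\mu_{p^\infty}$. They asked for a direct link between its Dieudonn\'e module and the slopes in $[0,1]$ \cite[p.~91]{AM}. Nygaard and Ogus \cite[Thm.~3.20]{NO} found one for K3 surfaces of finite height.

Li and Qin \cite[Thm.~1.1]{LQ} answered the question up to isogeny, and with coefficients. They take a field $k$ finitely generated over a perfect field, a smooth projective $f:X\to\Spec k$, and a $p$-divisible group $G$ on $X$ with covariant Dieudonn\'e crystal $\cM(G)$. They prove that the fppf sheaf $R^if_*G$ is isogenous to a $p$-divisible group with $F$-isocrystal $(R^if_{\crys*}\cM(G))_{\bQ,[0,1]}$.

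Their proof uses the representability of $R^if_*G[p^n]$, due to Bragg and Olsson \cite{BO1} for projective schemes over a field. Over a base, representability can fail; sufficient conditions are given in \cite{BO1} and by Madapusi and Mondal \cite{MM}. For smooth proper $X$ over a perfect field, the Dieudonn\'e modules of the formal completions of these sheaves are studied in \cite{BO2}. For singular proper $X$, the nearest result is that of Berthelot, Bloch and Esnault \cite{BBE}, who identify $H^i(X,W\cO_X)_\bQ$ with the part of rigid cohomology of slope less than $1$.

Our first result removes the assumptions of smoothness, projectivity and finite generation from the theorem of Li and Qin.

\begin{theorem}\label{thmA}
Let $k$ be any field of characteristic $p$, let $f:X\to\Spec k$ be any proper scheme, and let $G$ be a $p$-divisible group on $X$. For large $n$, the sheaf $H^i=p^nR^if_*G$ is a $p$-divisible group independent of $n$. There is an isomorphism of $F$-isocrystals over $k$, natural in $(X,G)$,
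\[
\cM(H^i)_\bQ\cong\bigl(R^if_{\rig*}\cM(G)\bigr)_{[0,1]}.
\]
\end{theorem}

The $F$-isocrystal $R^if_{\rig*}\cM(G)$ is described in Definition \ref{defrig}. It is rigid cohomology if $k$ is perfect, and it is $(R^if_{\crys*}\cM(G))_\bQ$ if $X$ is smooth.

Our second result replaces the field by a base scheme. For an isocrystal with slopes $\lambda_j\ge0$, listed with multiplicity, put
\[
h=\#\{j:\lambda_j\le1\},\qquad d=\sum_{\lambda_j\le1}(1-\lambda_j).
\]
Let $f:X\to S$ be smooth and proper. For $s\in S$, write $h^i(s)$ and $d^i(s)$ for these invariants of $H^i_\crys(X_{\bar s},\cM(G))_\bQ$. They are the height and the dimension of the group $H^i$ attached to $X_s$. One might expect their constancy to decide whether $R^if_*G$ is isogenous to a $p$-divisible group. There is, however, a further obstruction in degree $i-1$. Consider the condition
\begin{equation}\tag{$*$}\label{star}
\text{the functions $h^i$, $d^i$ and $d^{i-1}$ are constant on $S$.}
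\end{equation}

Call a scheme \emph{$p$-regular} if it is Noetherian, integral, and locally has a $p$-basis. Examples are the spectrum of any field, a smooth variety over any field, and a connected regular $F$-finite Noetherian scheme.

\begin{theorem}\label{thmB}
Let $S$ be a connected Noetherian $\bF_p$-scheme, let $f:X\to S$ be smooth and proper, and let $G$ be a $p$-divisible group on $X$. Fix $i\geq0$.
\begin{enumerate}
\item If $R^if_*G$ is isogenous to a $p$-divisible group on each member of an $h$-covering of $S$, then \eqref{star} holds.
\item Suppose that \eqref{star} holds and $S$ is $p$-regular. Over an open $U\subset S$ whose complement has codimension at least $2$, the sheaf $R^if_*G$ is isogenous to a $p$-divisible group $H$, and
\[
\cM(H)_\bQ\cong\bigl(R^if_{\crys*}\cM(G)|_U\bigr)_{\bQ,[0,1]}.
\]
\item Suppose that \eqref{star} holds and $S$ is $F$-finite or of finite type over a field. Then $S$ has an $h$-covering by $p$-regular schemes $S'$ over which the conclusion of (2) holds with $U=S'$. If $S$ is a variety, a single alteration suffices.
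\item There is an example over $S=\Spec\overline\bF_p[[s,t]]$ in which \eqref{star} holds, but $R^if_*G$ is not isogenous to a $p$-divisible group over $S$.
\end{enumerate}
\end{theorem}

Thus, for the bases in (3), condition \eqref{star} is necessary and sufficient locally for the $h$-topology. By (4), the localization cannot in general be omitted. In dimension one it is not needed.

\begin{corollary}\label{corC}
Over a connected smooth curve, $R^if_*G$ is isogenous to a $p$-divisible group if and only if \eqref{star} holds. In particular:
\begin{enumerate}
\item $R^2f_*\mu_{p^\infty}$ is isogenous to a $p$-divisible group if and only if $h^2$ and $d^2$ are constant.
\item If $f$ is a family of K3 surfaces having both supersingular fibres and fibres of finite height, then $R^3f_*\mu_{p^\infty}$ is not isogenous to a $p$-divisible group. Yet each of its fibres is killed by a power of $p$.
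\end{enumerate}
\end{corollary}

All our comparisons are up to isogeny, and we do not determine the lattice $\cM(H^i)$. It differs from the crystalline lattice already for a supersingular K3 surface.

As in \cite{LQ}, we compare flat cohomology with the fibre of $\varphi-p$ and then separate the slopes. Singular schemes are handled by proving $h$-descent up to isogeny, uniformly in the test scheme. This is an analogue of the descent for Witt vector cohomology in \cite{BBE}. In families we cannot use representability, so we work on the big site by Kan extension, a method taken from \cite{BO1}. Over a field the cokernel of $\varphi-p$ has finite exponent \cite[\S3.2]{LQ}. The main new point is that over a curve this holds exactly when $d$ is constant (Propositions \ref{vanishing} and \ref{nonvanishing}).

\subsection*{Notations}
Rings and schemes have characteristic $p$, except for their $p$-adic lifts. A variety is an integral separated scheme of finite type over a field. Cohomology of group schemes is fppf cohomology. The sheaf $R^if_*G$ lives on the big fppf site and is associated with $B\mapsto H^i(X_B,G)$, so it commutes with base change.

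An \emph{isogeny} is a map whose kernel and cokernel are killed by a power of $p$. Equivalently, it has an inverse up to a power of $p$ \cite[Lem.~2.4]{LQ}. ``Up to isogeny'' refers to the corresponding Serre quotient.

We write $\cM(G)$ for the contravariant Dieudonn\'e crystal of the Serre dual of $G$. So $\mu_{p^\infty}$ has slope $0$ and $\bQ_p/\bZ_p$ has slope $1$. The \emph{slope-$[0,1]$ part} of an $F$-isocrystal with nonnegative slopes is a subobject which, at every point, has slopes at most $1$ and a quotient with slopes greater than $1$. It is unique if it exists.

Complexes lie in derived $\infty$-categories. A functor on $R$-algebras is \emph{Kan extended} if it is the left Kan extension of its restriction to finitely generated polynomial algebras. This means that it commutes with filtered colimits and is computed by simplicial polynomial resolutions.

\section{Preliminaries}

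\subsection{Descent for the $h$-topology}

\begin{lemma}\label{flatfacts}
Let $G$ be a $p$-divisible group over a ring $R$, and let $H$ be a finite locally free commutative group scheme of height at most $1$ over $R$.
\begin{enumerate}
\item The functors $R\Gamma(-,H)$ and $R\Gamma(-,G[p])$ on $R$-algebras lie in the thick subcategory generated by $B\mapsto B$ and $B\mapsto\bL_{B/\bF_p}$. In particular they are Kan extended, and so is $R\Gamma(-,G)$.
\item For a square-zero ideal $J\subset B$, the fibre of $R\Gamma(B,G)\to R\Gamma(B/J,G)$ is naturally $\Lie G\otimes_RJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\mathfrak h,\rho)$ be the restricted Lie algebra of $H$. The derived Hoobler sequence of Bragg and Olsson (stated in \cite[\S1]{BO1}) is a natural triangle
\begin{equation}\label{hoobler}
R\Gamma(B,H)[1]\longrightarrow\mathfrak h\otimes_RF_*LZ\Omega^1_B\xrightarrow{1\otimes C-\rho\otimes1}\mathfrak h\otimes_R\bL_{B/\bF_p}.
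\end{equation}
Here $LZ\Omega^1$ is the Kan extension of closed $1$-forms from polynomial $\bF_p$-algebras. For these algebras we have the Cartier sequence $0\to B\to B\to Z\Omega^1_B\to\Omega^1_B\to0$. This proves the claim for $H$.

The group $G[p]$ is an extension of $G^{(p)}[V]$ by $G[F]$. The latter has height at most $1$. The former has Cartier dual of height at most $1$, so it is the kernel of a surjection of vector groups \cite[\S1]{AMi}. The claim for $G[p]$ follows. For $G$, take extensions and a filtered colimit.

(2) By \cite[Thm.~5.2.8]{CS}, the fibre for $G[p^n]$ is $R\Hom_R(e^*\bL_{G[p^n]/R},J)$. The colimit of the Lie complexes $(e^*\bL_{G[p^n]/R})^\vee$ is $\Lie G$ in degree $0$.
\end{proof}

For the rest of this subsection, $R$ is a Noetherian domain with fraction field $k$, the scheme $X$ is of finite type over $R$, and $G$ is a $p$-divisible group on $X$. \emph{Shrinking} means inverting a nonzero element of $R$. Only the case $R=k$ is needed for Theorem \ref{thmA}.

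\begin{lemma}\label{blowup}
Let $\pi:Y\to X$ be the blow-up of an ideal $I$. Put $Z_a=V(I^a)$ and $D_a=\pi^{-1}Z_a$. After shrinking, there is an $a_0$ such that the square
\[
\begin{CD}
R\Gamma(X_B,G)@>>>R\Gamma(Y_B,G)\\
@VVV@VVV\\
R\Gamma(Z_{a,B},G)@>>>R\Gamma(D_{a,B},G)
\end{CD}
\]
is cartesian for all $a\ge a_0$ and all $R$-algebras $B$.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine and $B$ is finitely generated. By Serre's theorems on $\operatorname{Proj}(\operatorname{gr}_I\cO_X)$, there is an $a_0\geq1$ such that
\[
I^a/I^{a+1}\xrightarrow{\ \sim\ }R\pi_*(I^a\cO_Y/I^{a+1}\cO_Y)\qquad(a\ge a_0).
\]
Shrink so that $\operatorname{gr}_I\cO_X$ is flat over $R$. Then all $Z_a$ and $D_a$ are flat, and these isomorphisms persist after base change to $B$.

Let $C_a(G)$ be the total fibre of the square, and use the same notation for other coefficients. By Lemma \ref{flatfacts}(2) and the projection formula, $C_{a+1}(G)\to C_a(G)$ is an isomorphism for $a\ge a_0$. The same then holds for $C_a(G[p])=\fib(p\mid C_a(G))$. It suffices to show that each system $\{H^jC_a(G[p])\}_a$ is pro-zero. Indeed, then $C_a(G[p])=0$ for $a\ge a_0$, and $C_a(G)=0$ because its cohomology is $p$-power torsion.

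By Lemma \ref{flatfacts}(1), we may replace $G[p]$ by $\cO$ and by $\bL_{-/\bF_p}$. This is Morrow's pro-cdh descent \cite{Mor}. We recall the argument, dropping $B$ from the notation. For $\cO$, it follows from the theorem on formal functions. By transitivity we may then replace $\bL_{-/\bF_p}$ by $\bL_{-/X}$. The systems $\{\bL_{Z_a/X}\}$ and $\{\bL_{D_a/Y}\}$ are pro-zero in each degree, by the Artin--Rees theorem of Andr\'e and Quillen. It remains to see that $\bL_{Y/X}\to\{\bL_{Y/X}\otimes^L\cO_{D_a}\}$ is a pro-isomorphism in each degree. This follows from the Artin--Rees lemma, since the cohomology sheaves of $\bL_{Y/X}$ are coherent and supported on $D_1$.
\end{proof}

The cohomology of an $r$-truncated simplicial scheme means the limit over $\Delta_{\le r}$ of the cohomology of its terms.

\begin{proposition}\label{descent}
Let $r>i$. Let $Y_\bullet$ be an $r$-truncated simplicial scheme of finite type over $X$ whose generic fibre is a truncated proper hypercovering of $X_k$. After shrinking, there is a $c$ such that $p^c$ kills the kernel and cokernel of
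\[
H^i(X_B,G)\longrightarrow H^i(Y_{\bullet,B},G)
\]
for every $R$-algebra $B$.
\end{proposition}

\begin{proof}
Choose a family $(B_\alpha)$ of finitely generated $R$-algebras in which every isomorphism class occurs $|R\times\mathbb N|$ times. For $Y$ of finite type over $X$, put
\[
\Phi(Y)=\varinjlim_{0\ne g\in R}\Bigl(\prod_{\alpha:\ g\in B_\alpha^\times}R\Gamma(Y_{B_\alpha},G)\Bigr)[1/p].
\]
This depends only on $Y_k$, and defines a presheaf on $X_k$-schemes of finite type with values in $D^{\ge0}(\bZ)$. It is an fppf sheaf, since coverings spread out and filtered colimits commute with totalizations in $D^{\ge0}$. It inverts nilpotent thickenings by Lemma \ref{flatfacts}(2). Hence, by Lemma \ref{blowup}, it sends every blow-up square to a cartesian square.

Now let $Y'\to Y$ be a proper map of such $X_k$-schemes which is an isomorphism outside a closed subset $Z$. By \cite[Tag 081T]{St}, it is dominated by the blow-up $Y''$ of an ideal $I$ with $V(I)\subset Z$. Multiplying $I$ by the ideal of $Z$, we may assume that $V(I)$ has support $Z$. By the universal property, $Y''$ is also the blow-up of $I\cO_{Y'}$. The squares for $Y''\to Y$ and $Y''\to Y'$ become cartesian under $\Phi$, and hence so does the square for $Y'\to Y$.

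An fppf sheaf with this property is an $h$-sheaf \cite[Thm.~2.9]{BS}. Since $\Phi$ takes values in $D^{\ge0}$, it satisfies descent for proper hypercoverings. Apply this to the coskeleton of $Y_{\bullet,k}$. As $r>i$, we get $H^i\Phi(X)\cong H^i(\lim_{\Delta_{\le r}}\Phi(Y_\bullet))$.

Suppose that the assertion about kernels is false. For every pair $(g,c)$, choose an index $\alpha$ with $g\in B_\alpha^\times$ and an element of the kernel for $B_\alpha$ not killed by $p^c$. We can choose the indices to be distinct. These elements define a nonzero class in the kernel of the isomorphism just obtained, a contradiction. Cokernels are treated in the same way. Arbitrary algebras $B$ are filtered colimits of finitely generated ones.
\end{proof}

\begin{corollary}\label{representable}
If $f:X\to\Spec k$ is proper, then $R^if_*G[p^n]$ is an affine group scheme of finite type.
\end{corollary}

\begin{proof}
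For projective $X$ this is the theorem of Bragg and Olsson \cite{BO1}. In general, some blow-up of $X$ with nowhere dense centre is projective \cite[I, Cor.~5.7.14]{RG}. Take the fibre of $p^n$ in Lemma \ref{blowup}. We get a Mayer--Vietoris sequence in which $Y$ and $D_a$ are projective and $\dim Z_a<\dim X$. Affine commutative group schemes of finite type over $k$ are stable under kernels, cokernels and extensions of sheaves. Induction on the dimension finishes the proof.
\end{proof}

\subsection{Lattices in $F$-isocrystals}
Let $S$ be $p$-regular. For an affine open $\Spec R$ with a $p$-basis, let $A$ be a $p$-complete flat lift of $R$ with a Frobenius lift $\sigma$. Let $P$ be the perfection of $R$, and let $K$ be the fraction field of $P$. The ring $A$ is a regular Noetherian domain. Both $\sigma$ and the $\sigma$-equivariant map $A\to W(P)$ are faithfully flat. Moreover,
\begin{equation}\label{intersection}
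W(P)[1/p]\cap W(K)=W(P).
\end{equation}

An \emph{$F$-crystal} is a coherent crystal $\cE$ with an isogeny $\varphi:F^*\cE\to\cE$. Locally it is a finite $A$-module $E$ with a quasi-nilpotent integrable connection and a horizontal $\varphi$ \cite[\S1.3]{BM}. Its slopes define functions $h(\cE)$ and $d(\cE)$ on $S$.

An \emph{$F$-complex} is a crystal in perfect complexes $\cK$ with a map $\varphi:F^*\cK\to\cK$ which becomes invertible after inverting $p$. Such crystals are given by descent along the completed divided power envelopes of the diagonals. These envelopes are flat over $A$, and $A$ is regular. Therefore $F$-crystals can be regarded as $F$-complexes, and an $F$-complex has a finite Postnikov filtration whose graded pieces are shifts of $F$-crystals $\cH^j(\cK)$.

We use two known results.
\begin{itemize}
\item The functor $\cM$ is an equivalence from $p$-divisible groups over $S$ to locally free $F$-crystals for which $p\varphi^{-1}$ is integral \cite[Thm.~1.9]{Lau}. The $p$-basis may be infinite.
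\item For $f:X\to S$ smooth and proper, $Rf_{\crys*}\cM(G)$ is an $F$-complex compatible with base change \cite[Thms.~7.8, 7.24]{BeO}, \cite[Tag 07N5]{St}.
\end{itemize}

\begin{lemma}\label{reflexive}
Let $E$ be the $A$-module of an $F$-crystal.
\begin{enumerate}
\item $E[1/p]$ is projective over $A[1/p]$.
\item Suppose that there are a finite projective $W(P)$-module $L$ and an isomorphism $L[1/p]\cong E\otimes_AW(P)[1/p]$ which identifies $L\otimes W(K)$ with the image of $E\otimes W(K)$. Then the reflexive hull $E^{\vee\vee}$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be the $p$-saturation of the first nonzero Fitting ideal of $E$. Since $\varphi$ is an isogeny and $\sigma$ is flat, $\sigma(J)A=J$. The image of $J$ in $R$ is therefore a nonzero idempotent ideal. Hence $J=A$.

(2) By flatness, $E^\vee\otimes_AW(P)=\Hom_A(E,W(P))$. By \eqref{intersection}, this is the module of linear forms on $L[1/p]$ which are integral on $L\otimes W(K)$. The same description applies to $L^\vee$. So $E^\vee$ is projective by faithfully flat descent.
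\end{proof}

By (1), the formation of $\cH^j(\cK)$ commutes with base change up to isogeny. The next lemma is an index computation in the spirit of Crew's formula \cite{Cr}. From now on we put
\[
\psi=\varphi/p,\qquad\theta=\psi-1.
\]

\begin{lemma}\label{index}
Let $D$ be an isocrystal with nonnegative slopes over an algebraically closed field $\kappa$, and let $d=d(D)$.
\begin{enumerate}
\item Let $N\subset M$ be lattices in $D$ with $\psi N\subset M$. Then $\length(M/N)\ge d$. If equality holds, then $\theta N=M$. Otherwise $M/(\theta N+pM)$ has the cardinality of $\kappa$.
\item Let $M$ be a $\varphi$-stable lattice. The rank of $\varphi$ on $M/pM$ is at least $d$. For large $n$, equality holds for the $\varphi$-stable lattice $M_n=\sum_{j=0}^n\psi^jM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a $\psi^{-1}$-stable lattice $L_-$ in $D_{<1}$ and a $\psi$-stable lattice $L_+$ in $D_{\ge1}$. Put $M^\circ=L_-\oplus L_+$ and $N^\circ=\psi^{-1}L_-\oplus L_+$. Then $\length(M^\circ/N^\circ)=d$. We have $\theta N^\circ=M^\circ$, by a geometric series on $L_-$ and by Lang's theorem on $L_+$. After scaling, assume that $N^\circ\subset N$ and $M^\circ\subset M$.

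A $W(\kappa)$-module of length $l$ is the group of points of a connected perfect algebraic group of dimension $l$. The map $\theta:N/N^\circ\to M/M^\circ$ is a homomorphism of such groups. Its kernel is $N^{\theta=0}/(N^\circ)^{\theta=0}$, which is finite because $D^{\theta=0}$ is finite-dimensional over $\bQ_p$. Its cokernel is $M/\theta N$. So $M/\theta N$ is connected of dimension $\length(M/N)-d$, and it is killed by a power of $p$. If it is nonzero, its quotient by $p$ is nonzero and connected, and so has the cardinality of $\kappa$.

(2) The rank in question is $\length(M/(M\cap\psi^{-1}M))$, so (1) gives the inequality. For $M_n$ the rank equals $l_n=\length(M_{n+1}/M_n)$. Comparing $M$ with multiples of $M^\circ$ gives
\[
l_0+\dots+l_{n-1}=\length(M_n/M)=nd+O(1).
\]
Since every $l_n$ is an integer at least $d$, we have $l_n=d$ for large $n$.
\end{proof}

\begin{definition}
A $p$-torsion-free $F$-crystal $\cE$ on $S$ is \emph{tidy} if, at the generic point, the rank of $\varphi$ modulo $p$ equals $d(\cE)$.
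\end{definition}

The word is borrowed from Willis \cite{Wi}, whose tidy subgroups minimize a similar index. The construction in part (1) below follows Katz \cite[\S2.6]{Ka}; see also \cite{KP} for the case of slopes in $[0,1]$.

\begin{proposition}\label{lattices}
Let $\cE$ be an $F$-crystal on $S$.
\begin{enumerate}
\item $\cE$ is isogenous to a tidy $F$-crystal which is locally free outside a closed subset of codimension at least $2$.
\item There is a projective birational map $S_1\to S$, with $S_1$ integral, having the following property. For every dominant $S'\to S_1$ with $S'$ $p$-regular, $\cE_{S'}$ is isogenous to a locally free tidy $F$-crystal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Divide by the $p$-power torsion, form $\sum_{j=0}^n\psi^j(F^{j*}\cE)$ for large $n$, and take the reflexive hull. The result is isogenous to $\cE$ by Lemma \ref{reflexive}(1), and tidy by Lemma \ref{index}(2). A reflexive $A$-module is free at the primes of height at most $2$. These include the points of $\Spec R$ of codimension at most $1$.

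(2) Assume that $\cE$ is tidy, and first work over $\Spec R$. Write $E\otimes W(P)[1/p]$ as the image of an idempotent matrix $e$ acting on $W(P)[1/p]^n$. Let $\Lambda_K\subset W(K)[1/p]^n$ be the direct sum of $E\otimes W(K)$ and a lattice in $\ker e$.

By Bhatt and Scholze \cite[Thm.~1.1]{BS}, the functor on perfect rings which classifies finite projective lattices between $p^cW^n$ and $p^{-c}W^n$ is represented by the perfection of a projective $\bF_p$-scheme $Z$. For large $c$, the lattice $\Lambda_K$ gives a $K$-point of $Z$. After composition with a power of Frobenius, this point is a rational map from $S$ to $Z$. Do this for a finite affine covering of $S$, and let $S_1$ be the closure of the graph of the product of these rational maps.

Let $\Spec R'\subset S'$ have a $p$-basis and lie over $\Spec R$, and define $P'$ and $K'$ as before. By construction, $\Lambda_K\otimes W(K')$ extends to a projective lattice $\Lambda\subset W(P')[1/p]^n$. By \eqref{intersection}, $e$ preserves $\Lambda$. Lemma \ref{reflexive}(2), applied to $L=e\Lambda$, shows that the reflexive hull of $\cE_{S'}$ is locally free. It is tidy because $S'\to S$ is dominant.
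\end{proof}

Suppose that $\cE$ is locally free and tidy, and that $d(\cE)=d$ is constant. The rank of $\varphi$ modulo $p$ is at most $d$ at every point by semicontinuity, and at least $d$ by Lemma \ref{index}(2). Since $S$ is reduced, it follows that
\begin{equation}\label{constantrank}
\text{$\varphi$ modulo $p$ has constant rank $d$, with locally free cokernel.}
\end{equation}

\begin{proposition}\label{slopepart}
Let $\cE$ be locally free and tidy, with $h(\cE)=h$ and $d(\cE)=d$ constant. There is an exact sequence of locally free $F$-crystals
\[
0\to\cM(H)\to\cE\to\cE_{>1}\to0,
\]
where $H$ is a $p$-divisible group and $\cM(H)_\bQ=\cE_{\bQ,[0,1]}$. On $\cE_{>1}$, the map $\psi$ is integral and nilpotent modulo $p$.
\end{proposition}

\begin{proof}
We follow the proof of Katz's Newton--Hodge filtration \cite[Thm.~2.4.2]{Ka}. The subcrystal to be constructed is determined by its generic fibre, so we may work locally. By \eqref{constantrank}, the operator $p^{d-h}\bigwedge^h\varphi$ on $\Lambda=\bigwedge^hE$ is integral. At every point it has slope $0$ with multiplicity one. So a high iterate $\Phi$ has rank one modulo $p$ at every point, and so does $\Phi^2$. Let $\bar L\subset\Lambda/p$ be the line subbundle spanned by the image of $\Phi$.

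If a line subbundle $L$ lifts $\bar L$, then so does the span $A\Phi(L)$. Since $\Phi(\Lambda)\subset A\Phi(L)+p\Lambda$, lifts which agree modulo $p^m$ are sent to lifts which agree modulo $p^{m+1}$. Hence there is a unique fixed lift $L$. Modulo $p^m$ it is spanned by the image of $\Phi^m$, so it is horizontal.

Over $W(\bar K)$, the line $L$ is the determinant of the part of slope at most $1$. Thus $L$ satisfies the Pl\"ucker relations, and $L=\bigwedge^hE_1$ for a subbundle $E_1\subset E$. This subbundle is horizontal. It is $\varphi$-stable, as one checks over $W(\bar K)$. The determinant of $\varphi$ on $E_1$ is $p^{h-d}$ times a unit. Therefore $E_1$ is the part of slope at most $1$ at every point.

At every point, the rank of $\varphi$ on $E_1/p$ is at most $d$ by \eqref{constantrank}, and at least $d$ by the determinant. In suitable local bases, $h-d$ columns of its matrix are therefore divisible by $p$. Dividing them by $p$ leaves an invertible matrix. So $p\varphi^{-1}$ is integral on $E_1$, and $E_1$ comes from a $p$-divisible group $H$. Comparing ranks again, $\varphi$ vanishes modulo $p$ on $E/E_1$. There $\psi$ has positive slopes, so it is nilpotent modulo $p$.
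\end{proof}

\section{The higher direct image}

\subsection{The syntomic complex on the big site}
Let $\cK$ be an $F$-complex on a $p$-regular scheme $\Spec R$ with a $p$-basis. For a finitely generated polynomial $R$-algebra $B$, put
\begin{equation}\label{defS}
\Gamma_\cK(B)=R\Gamma_\crys(B/\bZ_p,\cK)\otimes^L\bQ_p/\bZ_p,\qquad
\sfS_\cK(B)=\fib\bigl(\varphi-p\mid\Gamma_\cK(B)\bigr).
\end{equation}
Extend both functors to all $R$-algebras by Kan extension. Let $\cS^j(\cK)$ be the fppf sheaf associated with $B\mapsto H^j\sfS_\cK(B)$.

\begin{lemma}\label{basechange}
The formulas \eqref{defS} hold for every $R$-algebra $B$ which has a $p$-basis, and in particular for perfect $B$.
\end{lemma}

\begin{proof}
There is a natural map from the Kan extension to the crystalline expression, and we may check that it is an isomorphism modulo $p$. The reduction of $\cK$ is an iterated extension of shifts of finite modules with connection of nilpotent $p$-curvature. By Cartier descent, these are iterated extensions of Frobenius pullbacks of finite $R$-modules. Since $R$ is regular, we reduce to the trivial crystal. The claim is then that derived and ordinary de Rham cohomology agree for rings with a $p$-basis. This follows from the conjugate filtration and the Cartier isomorphism.
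\end{proof}

Consequently $\sfS_\cK$ is compatible with base change to any ring $R'$ with a $p$-basis. Indeed, the two functors to be compared are Kan extended and agree on polynomial $R'$-algebras. In particular, the sheaves $\cS^j(\cK)$ glue over any $p$-regular scheme. They form a cohomological functor of $\cK$. By additivity, they take isogenies of $F$-crystals to isogenies of sheaves.

We recall the syntomic description of flat cohomology. Let $Y$ be a quasi-compact separated scheme which locally has a $p$-basis, and let $G$ be a $p$-divisible group on $Y$. View $\cM=\cM(G)$ as the quasisyntomic sheaf with value $\cM(G)(A_\crys(B))$ on a quasiregular semiperfect $B$. This sheaf is $p$-torsion-free and computes crystalline cohomology. Put $\Fil^1\cM=\varphi^{-1}(p\cM)$.

\begin{theorem}[{\cite[Props.~3.84, 3.85]{Mon}, \cite[Thm.~B]{MM}}]\label{syntomic}
Naturally in $(Y,G)$,
\[
R\Gamma(Y,G)\simeq R\Gamma\bigl(Y,[\Fil^1\cM\xrightarrow{\ \theta\ }\cM]\bigr)\otimes^L\bQ_p/\bZ_p,
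\]
where the two terms are in degrees $0$ and $1$.
\end{theorem}

These references use prismatic Dieudonn\'e theory, which agrees with the crystalline theory in characteristic $p$ \cite[\S4.3]{AL}. The earlier form of the theorem, used in \cite{LQ}, is \cite[Thm.~9.13]{TV}.

\begin{proposition}\label{comparison}
Let $S$ be $p$-regular, let $f:X\to S$ be smooth and proper, and put $\cK=Rf_{\crys*}\cM(G)$. There is a natural map $R^if_*G\to\cS^i(\cK)$ with kernel and cokernel killed by $p$. The same holds for a truncated simplicial scheme with smooth proper terms.
\end{proposition}

\begin{proof}
The inclusion in degree $0$ and multiplication by $p$ in degree $1$ define an injection
\begin{equation}\label{divided}
[\Fil^1\cM\xrightarrow{\theta}\cM]\longrightarrow[\cM\xrightarrow{\varphi-p}\cM].
\end{equation}
Its cokernel is a complex of sheaves of $\bF_p$-modules. For polynomial $B$, Theorem \ref{syntomic} and the Leray isomorphism thus give a map $R\Gamma(X_B,G)\to\sfS_\cK(B)$ whose cone is a functor to $D(\bF_p)$. Since $X$ is flat over $S$, Lemma \ref{flatfacts}(1) and a finite affine covering show that $B\mapsto R\Gamma(X_B,G)$ is Kan extended. The map therefore extends to all $B$, and its cone still takes values in $D(\bF_p)$. Now take cohomology and sheafify. In the simplicial case, first take the limit over $\Delta_{\le r}$.
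\end{proof}

\subsection{The cokernel of $\varphi-p$}

\begin{proposition}\label{vanishing}
Let $\cE$ be a locally free $F$-crystal on a $p$-regular scheme.
\begin{enumerate}
\item $\cS^j(\cE)$ is killed by $p$ for $j\ne0,1$.
\item If $\cE$ is tidy and $d(\cE)$ is constant, then $\cS^1(\cE)$ is also killed by $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $B\to B'$ an \emph{ind-covering} if $B'$ is a filtered colimit of faithfully flat finitely presented $B$-algebras. Our functors commute with filtered colimits. So a class which vanishes fppf locally over an ind-covering of $B$ vanishes fppf locally over $B$. The map $R\to P$ is an ind-covering, obtained by adjoining roots of a $p$-basis. We may therefore work over $P$. After localizing, assume that $M=E\otimes_AW(P)$ is free, and put $\bar M=M/p$.

\emph{Step 1: a Nygaard complex.} For a polynomial $P$-algebra $B$, the crystalline cohomology of $\cE$ is computed by $M\otimes_{W(P)}W\Omega^\bullet_B$. We use the standard properties of the de Rham--Witt complex \cite{Il}. It is $p$-torsion-free, its Frobenius is $p^jF$ in degree $j$, and $W\Omega_B^\bullet/p\to\Omega_B^\bullet$ is a quasi-isomorphism. Put $\cN=\ker(W\Omega^\bullet_B\to B)$ and
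\[
\sfT(B)=\fib\bigl(M\otimes\cN\xrightarrow{\ \theta\ }M\otimes W\Omega^\bullet_B\bigr)\otimes^L\bQ_p/\bZ_p.
\]
Extend $\sfT$ by Kan extension, and let $\cT^j$ be its fppf cohomology sheaves. As in \eqref{divided}, there is a map $\sfT\to\sfS_\cE$ whose cone takes values in $D(\bF_p)$. It suffices to prove that $\cT^j=0$ in the asserted degrees. By Lemma \ref{basechange}, the formula for $\sfT$ also holds on a perfect $P$-algebra $P'$. Writing $M'=M\otimes W(P')$, we get
\begin{equation}\label{perfectH1}
H^1\sfT(P')=M'[1/p]\big/\bigl(M'+\theta M'[1/p]\bigr).
\end{equation}

\emph{Step 2: reduction modulo $p$.} Put $\sfT_1=\fib(p\mid\sfT)$. For polynomial $B$, it is the fibre of
\[
\theta:\bar M\otimes_P\cN/p\cN\longrightarrow\bar M\otimes_P\Omega^\bullet_B.
\]
The complex $\cN/p\cN$ contains $pW\Omega_B^\bullet/p\cN\cong B$, placed in degree $0$. On this subcomplex $\theta$ is $m\otimes b\mapsto\varphi(m)\otimes b^p$, with image in $\bar M\otimes_PB^p$. Let $\mathfrak h=F_*\bar M$, a free $P$-module with the $p$-linear operator $\rho=\varphi$. Then $\bar M\otimes_PB^p\cong\mathfrak h\otimes_PB$.

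Now pass to the quotients $\cN/pW\Omega_B^\bullet\simeq\Omega_B^{\ge1}$ and $\Omega_B^\bullet/B^p$. Both have cohomology only in degrees at least $1$. On cohomology in degree $j\ge2$, the inclusion induces an isomorphism, while $\psi=\varphi\otimes p^{j-1}F$ induces zero. In degree $1$ we obtain
\[
\varphi\otimes C^{-1}-1:\ \bar M\otimes_PZ\Omega^1_B\longrightarrow\bar M\otimes_PH^1(\Omega^\bullet_B).
\]
Under the Cartier isomorphism this is, up to sign, the last map of \eqref{hoobler} for the height one group $H$ with restricted Lie algebra $(\mathfrak h,\rho)$. We have thus constructed a natural triangle
\begin{equation}\label{triangle}
[\bar M\otimes_PB\to\mathfrak h\otimes_PB]\longrightarrow\sfT_1(B)\longrightarrow R\Gamma(B,H),
\end{equation}
with the first complex in degrees $0$ and $1$. All three terms are Kan extended, so \eqref{triangle} holds for every $P$-algebra $B$.

The last term sheafifies to $H$ in degree $0$. Hence $\sfT_1$ has cohomology sheaves only in degrees $0$ and $1$, and the one in degree $1$ is a quotient of the vector group $\mathfrak h\otimes\cO$. The $j$-th cohomology sheaf of $\sfT_1$ surjects onto $\cT^j[p]$, and $\cT^j$ is $p$-power torsion. This proves (1). It also shows that $\mathfrak h\otimes\cO\to\cT^1[p]$ is surjective.

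\emph{Step 3: proof of (2).} It remains to show that $\mathfrak h\otimes\cO\to\cT^1$ is zero. By Yoneda's lemma, this concerns a single class over the polynomial ring $\operatorname{Sym}_P\mathfrak h^\vee$. The perfection of that ring is an ind-covering. So it suffices to show that every class in \eqref{perfectH1} vanishes fppf locally.

Put $N=M\cap\psi^{-1}M$. By \eqref{constantrank}, $M/N$ is projective of rank $d$ over $P$. Hence $N$ is finite projective over $W(P)$. The reduction of $\theta:N\to M$ defines a homomorphism $\bar\theta$ between vector groups of the same rank over $P$. It is surjective on geometric fibres by Lemma \ref{index}(1). By the fibrewise criterion, $\bar\theta$ is faithfully flat.

Consider the class of $p^{-n}m$, with $m\in M'$. Let $B'$ be the faithfully flat finitely presented $P'$-algebra representing the fibre of $\bar\theta$ over $m\bmod p$, and put $P''=B'_\perf$. Since Frobenius is an automorphism of $P'$, the map $P'\to P''$ is an ind-covering. Over $W(P'')$ we can write $m=\theta(v)+pm_1$. So our class becomes that of $p^{-n+1}m_1$. Induction on $n$ finishes the proof.
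\end{proof}

\begin{proposition}\label{nonvanishing}
Let $R=\kappa[[t]]$, where $\kappa$ is algebraically closed and uncountable. Let $O$ be the integral closure of $R$ in $\bar K$. Let $\cE$ be a locally free tidy $F$-crystal over $R$ for which $d(\cE)$ is not constant. Then $\cS^1(\cE)(O)$ is divisible and uncountable.
\end{proposition}

\begin{proof}
The ring $O$ is a perfect valuation ring with algebraically closed fraction field and with residue field $\kappa$. Every fppf covering of $\Spec O$ has a section, so sheafification does not change values on $O$. Put $M=E\otimes_AW(O)$. By Lemma \ref{basechange},
\[
\cS^1(\cE)(O)=M[1/p]\big/\bigl(M+\theta M[1/p]\bigr).
\]

Let $d$ be the generic value of $d(\cE)$. The image of $\varphi:\sigma^*E\to E/p$ is a torsion-free $R$-module, hence free. Its rank is $d$ because $\cE$ is tidy. The kernel is therefore a free $A$-module. Extend it to $W(O)$ and transport it along the bijection $M\to\sigma^*M$. We obtain a free submodule $N\subset M$ such that $\psi N\subset M$ and $M/N$ is free of rank $d$ over $O$. Put $Q=M/\theta N$. Then
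\[
\cS^1(\cE)(O)=Q\otimes\bQ_p/\bZ_p,
\]
which is divisible. Let $\bar\theta$ be the homomorphism of vector groups over $O$ obtained by reducing $\theta:N\to M$ modulo $p$.

Over $\bar K$, Lemma \ref{index}(1) shows that $\bar\theta$ is surjective, so its kernel is finite. Its kernel on $O$-points is then finite too. By the snake lemma, this kernel surjects onto $Q[p]$. Hence the torsion subgroup $Q_{\rm tors}$ is countable.

Over $\kappa$, the quotient of the two lattices still has length $d$, and this differs from the special value of $d(\cE)$. By Lemma \ref{index}(1), the cokernel of $\bar\theta$ on $\kappa$-points is uncountable. That cokernel is a quotient of $Q/pQ$. Therefore
\[
(Q\otimes\bQ_p/\bZ_p)[p]\cong Q/(pQ+Q_{\rm tors})
\]
is uncountable.
\end{proof}

\begin{proposition}\label{assembly}
Let $\cK$ be an $F$-complex on a $p$-regular scheme. Suppose that each $\cE^j=\cH^j(\cK)$ is isogenous to a locally free tidy $F$-crystal.
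\begin{enumerate}
\item Up to isogeny, there is a natural exact sequence
\[
0\to\cS^1(\cE^{i-1})\to\cS^i(\cK)\to\cS^0(\cE^i)\to0.
\]
\item If $h(\cE^i)$, $d(\cE^i)$ and $d(\cE^{i-1})$ are constant, there is a $p$-divisible group $H$ with $\cM(H)_\bQ=\cE^i_{\bQ,[0,1]}$. Up to isogeny, it is naturally isomorphic to $\cS^i(\cK)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The finite Postnikov filtration gives a spectral sequence $\cS^a(\cE^b)\Rightarrow\cS^{a+b}(\cK)$. By Proposition \ref{vanishing}(1), only the columns $a=0,1$ are nonzero up to isogeny. This gives (1).

In (2), the first term of the sequence vanishes up to isogeny by Proposition \ref{vanishing}(2). Apply Proposition \ref{slopepart} to a locally free tidy model of $\cE^i$. On $\Gamma_{\cE_{>1}}$ we have $\varphi-p=p(\psi-1)$, and $\psi-1$ is invertible. So all $\cS^j(\cE_{>1})$ are killed by $p$, and $\cS^0(\cM(H))\cong\cS^0(\cE^i)$ up to isogeny. Finally, $H\to\cS^0(\cM(H))$ is an isogeny, by Proposition \ref{comparison} for the identity morphism. Naturality follows from the full faithfulness of $\cM$.
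\end{proof}

\subsection{Proofs of the main theorems}
Let $X$ be proper over a field $k$, and fix $r>i$. By de Jong's theorem \cite{dJ}, $X_{k_\perf}$ has a proper hypercovering with smooth projective terms. Its $r$-truncation $Y_\bullet$ is defined over $k_m=k^{1/p^m}$ for some $m$. Let $\cK$ be the crystalline direct image of $\cM(G)$ from $Y_\bullet$ to $k_m$. Pullback from $k$ to $k_m$ is an equivalence on $F$-isocrystals, because it is identified with $F^{m*}$.

\begin{definition}\label{defrig}
We let $R^if_{\rig*}\cM(G)$ be the $F$-isocrystal over $k$ whose pullback to $k_m$ is $\cH^i(\cK)_\bQ$.
\end{definition}

The crystal $\cM(G)$ defines a convergent $F$-isocrystal on $X_{k_\perf}$ \cite[\S2.4]{Be}. On smooth proper schemes its rigid and rational crystalline cohomology agree \cite{Og}, and rigid cohomology satisfies descent for proper hypercoverings \cite{Ts}. So the pullback of $R^if_{\rig*}\cM(G)$ to $k_\perf$ is $H^i_\rig(X_{k_\perf},\cM(G))$. This pullback functor is faithful and conservative. Hence a refinement of hypercoverings induces an isomorphism, independent of the refinement map. By taking common refinements, we see that the definition is independent of choices and functorial. For smooth $X$ it gives $(R^if_{\crys*}\cM(G))_\bQ$.

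The first half of the proof of Theorem \ref{thmA} works over a base.

\begin{proposition}\label{generic}
Let $S$ be $p$-regular, let $f:X\to S$ be any proper morphism, and let $G$ be a $p$-divisible group on $X$. Then $R^if_*G$ is isogenous to a $p$-divisible group over a dense open subset of $S$.
\end{proposition}

\begin{proof}
Assume that $S=\Spec R$, with fraction field $k$, and choose $m$ and $Y_\bullet$ for $X_k$ as above. Let $(X^{(m)},G^{(m)})$ be the base change along $F^m:R\to R$. Through the isomorphism $F^m:k_m\to k$, we view $Y_\bullet$ as a truncated hypercovering of $X^{(m)}_k$. After shrinking, it extends to a truncated simplicial scheme over $X^{(m)}$ with terms smooth and projective over $R$. Let $\cK$ be the resulting $F$-complex over $R$. By Propositions \ref{descent} and \ref{comparison}, after shrinking there is an isogeny
\begin{equation}\label{twistedcomparison}
R^if^{(m)}_*G^{(m)}\longrightarrow\cS^i(\cK).
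\end{equation}
Shrink further so that all $\cH^j(\cK)$ have locally free tidy models (Proposition \ref{lattices}) and constant Newton polygons \cite[Thm.~2.3.1]{Ka}. Then $\cS^i(\cK)$ is isogenous to a $p$-divisible group by Proposition \ref{assembly}.

It remains to remove the twist. The relative Frobenius $X\to X^{(m)}$ is a finite universal homeomorphism. So the constant simplicial scheme $X$ is a proper hypercovering of $X^{(m)}$. The pullback of $G^{(m)}$ to $X$ is $F_X^{m*}G$. After shrinking, Proposition \ref{descent} gives an isogeny $R^if^{(m)}_*G^{(m)}\to R^if_*(F_X^{m*}G)$. Since the Frobenius $G\to F_X^{m*}G$ is an isogeny, the last sheaf is isogenous to $R^if_*G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{generic}, there is an isogeny $g:H\to R^if_*G$ from a $p$-divisible group. We now argue as in \cite[Lem.~2.7]{LQ}. The image of $g$ is divisible, so it equals $p^nR^if_*G$ for all large $n$. The kernel lies in some $H[p^c]$. The restriction of $g$ to $H[p^c]$ factors through $R^if_*G[p^n]$ for large $n$, and these sheaves are group schemes by Corollary \ref{representable}. So $\ker g$ is an increasing union of closed subgroup schemes of $H[p^c]$. This union stabilizes. Hence $H^i=H/\ker g$ is a $p$-divisible group.

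Over $k_m$, the isogeny \eqref{twistedcomparison} and Proposition \ref{assembly}(2) give
\[
\cM(H^i_{k_m})_\bQ\cong\cH^i(\cK)_{\bQ,[0,1]}.
\]
This descends to $k$ by the equivalence preceding Definition \ref{defrig}. The maps used to define it commute with enlarging $m$, with maps of hypercoverings and with maps of coefficients. It is therefore independent of choices and natural.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)--(3)]
Over a $p$-regular base, put $\cK=Rf_{\crys*}\cM(G)$ and $\cE^j=\cH^j(\cK)$. By base change and Lemma \ref{reflexive}(1), we have $h^j=h(\cE^j)$ and $d^j=d(\cE^j)$. By Proposition \ref{comparison}, $R^if_*G$ is isogenous to $\cS^i(\cK)$.

(1) Since $S$ is connected and Noetherian, it suffices to show that the three functions are invariant under specialization. A specialization in $S$ lifts to one in some member of the $h$-covering, and there it is realized by a discrete valuation ring. Complete this ring and enlarge its residue field. We are reduced to the case where $S=\Spec\kappa[[t]]$ is as in Proposition \ref{nonvanishing} and $R^if_*G$ is isogenous to a $p$-divisible group $H$.

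By Theorem \ref{thmA}, $h^i$ and $d^i$ are the height and dimension of $H$, so they are constant. Proposition \ref{lattices}(1) shows that Proposition \ref{assembly}(1) applies. Thus there is a map $\cS^1(\cE^{i-1})\to H$ with kernel killed by some $p^c$. Here we may replace $\cE^{i-1}$ by a locally free tidy model $\cE$. The group $H(O)\subset H(\bar K)$ is countable, so $p^c\cS^1(\cE)(O)$ is countable. By Proposition \ref{nonvanishing}, $d^{i-1}$ must be constant.

(2) Choose models of the finitely many nonzero $\cE^j$ as in Proposition \ref{lattices}(1). Let $U$ be the open set on which all of them are locally free, and apply Proposition \ref{assembly}(2) over $U$.

(3) Every integral scheme of finite type over $S$ has an $h$-covering by finitely many $p$-regular schemes dominating it. For schemes of finite type over a field, this follows from \cite[Thm.~4.1, Rem.~4.2]{dJ}: a variety has an alteration which is smooth over a finite extension of the field. In the $F$-finite case the scheme is excellent, and Gabber's weak local uniformization \cite[Exp.~VII, Thm.~1.1]{ILO} gives such a covering by regular schemes. These are $F$-finite, so they locally have $p$-bases.

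We may therefore assume that $S$ is $p$-regular. Choose one modification $S_1\to S$ which satisfies Proposition \ref{lattices}(2) for every $\cE^j$. Cover $S_1$ as above, and apply Proposition \ref{assembly}(2) to each member. If $S$ is a variety, each of these steps is an alteration.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The criterion follows from parts (1) and (2) of Theorem \ref{thmB}. For $G=\mu_{p^\infty}$, the number $d^1$ is half the first Betti number, so it is constant. For a K3 surface, $H^3_\crys=0$, while $d^2=1$ in the finite height case and $d^2=0$ in the supersingular case. The assertion about fibres follows from Theorem \ref{thmA}.
\end{proof}

\subsection{An example in dimension two}
We prove Theorem \ref{thmB}(4). Let $\kappa=\overline\bF_p$, $R=\kappa[[s,t]]$ and $A=W(\kappa)[[s,t]]$, with $\sigma(s)=s^p$ and $\sigma(t)=t^p$. Put $x=s^p$ and $y=t^p$.

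\emph{A map of $p$-divisible groups.} For $v\in E_1=A^6$, write $v_j'=\sigma(v_j)$ and $w=v_4'-xv_5'-yv_6'$. Define
\[
\varphi(v)=\bigl(yw+pv_5',\ -xw+pv_6',\ w,\ x^pv_1'+y^pv_2'+pv_3',\ v_1',\ v_2'\bigr).
\]
On $E_2=A^2$ put $\varphi(a,b)=(p\sigma(b),\sigma(a))$, which has slope $1/2$. Direct substitution shows that
\[
u:E_1\to E_2,\qquad u(v)=(xv_1+yv_2+pv_3,\ v_4)
\]
commutes with $\varphi$. The equation $\varphi(v)=pz$ is equivalent to
\begin{equation}\label{verschiebung}
v'=\bigl(pz_5,\ pz_6,\ z_4-x^pz_5-y^pz_6,\ pz_3+xz_1+yz_2,\ z_1-yz_3,\ z_2+xz_3\bigr).
\end{equation}
So if $\Phi$ is the matrix of $\varphi$ on $E_1$, then $\Psi=p\Phi^{-1}$ is integral.

A connection $d+\Theta$ makes $\varphi$ horizontal if and only if
\[
\Theta=-(d\Phi/p)\Psi+\Phi\,(\sigma(\Theta)/p)\,\Psi.
\]
Here $d\Phi/p$ is integral by the choice of $x$ and $y$. The operator $\sigma/p$ on differential forms of positive degree raises the $(s,t)$-adic order. Hence the equation has a unique solution. Give $E_2$ the trivial connection. The curvature of $E_1$ and the covariant derivative of $u$ satisfy homogeneous equations of the same kind, so both vanish. The connection is quasi-nilpotent, because $E_1/p$ is an extension of a submodule of $\sigma^*E_1/p$ by a quotient of $\sigma^*E_1/p$. Thus $u$ comes from a map $u:G_1\to G_2$ of $p$-divisible groups over $R$.

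Put $E=\ker(u:E_1\to E_2)$. This is a reflexive module of rank $4$. It is not free, because the cokernel $A/(x,y,p)$ of $u$ has projective dimension $3$.

\emph{The generic lattices.} Put $\Delta=yx^{p^2}-xy^{p^2}$. The vectors fixed by $\varphi$ in $E_1\otimes\bar K$ are
\[
(yw,\,-xw,\,w,\,0,\,y^pw^p,\,-x^pw^p)\qquad\text{with } w=\Delta w^{p^2}.
\]
By \eqref{verschiebung}, the vectors $z$ fixed by $V=p\varphi^{-1}$ are given by
\[
z_1=z_2=z_4=0,\qquad z_5^p=-yz_3,\qquad z_6^p=xz_3,\qquad z_3^{p^2}=\Delta z_3.
\]
Both sets have $p^2$ elements. So $E$ has generic slopes $0,0,1,1$, and $E\otimes W(K)=M_0\oplus M_1$ with $M_j$ of slope $j$.

The $s$-adic valuation of $\Delta$ is $p$, which is prime to $p^2-1$. Hence the Galois group of $K$ acts transitively on the nonzero elements of each set. The two $p$-adic Galois representations attached to $(M_0,\varphi)$ and $(M_1,\varphi/p)$ are therefore irreducible modulo $p$. Their stable lattices are unique up to scaling. It follows that every lattice in $E\otimes W(K)[1/p]$ stable under $\varphi$ and $V$ has the form
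\begin{equation}\label{alllattices}
p^aM_0\oplus p^bM_1=p^a\varphi^{b-a}\bigl(E\otimes W(K)\bigr).
\end{equation}

\emph{The family.} Let $C$ be an ordinary elliptic curve over $\kappa$, with a compatible tower of connected \'etale $\bZ/p^n$-coverings $C_n\to C$. Let $f:X=C\times_\kappa S\to S=\Spec R$ be the projection. Let $G$ be the twist of $(G_1\times G_2)_X$ by this tower, where $1\in\bZ_p$ acts by $(a,b)\mapsto(a,b+u(a))$. Since the $C_n$ are proper and integral, their maps to affine schemes are constant, also after base change. Taking invariants gives
\[
f_*G=\ker(u)\times G_2.
\]
At each point of $S$, the map $u$ is surjective up to isogeny. So $h^0$ and $d^0$ are the height and dimension of $G_1$. Thus \eqref{star} holds for $i=0$.

Suppose that there is an isogeny $H\to f_*G$ from a $p$-divisible group. Composing it with the inclusion in $G_1\times G_2$ gives a map $\cM(H)\to E\oplus E_2$. This map is an isogeny at the generic point, hence an isogeny by Lemma \ref{reflexive}(1). So $D=\cM(H)\otimes W(P)$ is a projective lattice in $(E\oplus E_2)\otimes W(P)[1/p]$.

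Over the perfect field $K$, the group $H$ is the product of its multiplicative, \'etale and local-local parts. The projector onto the first summand $E\otimes W(P)[1/p]$ therefore preserves $D\otimes W(K)$. By \eqref{intersection} it preserves $D$. Its image $L$ is projective, and $L\otimes W(K)$ has the form \eqref{alllattices}. Then $p^{-a}\varphi^{a-b}L$ is a projective lattice with generic fibre $E\otimes W(K)$. By Lemma \ref{reflexive}(2), the reflexive module $E$ is free. This contradiction proves Theorem \ref{thmB}(4).\qed

\end{document}
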